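\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
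\newcommand{\rH}{\mathrm H}
\newcommand{\U}{\mathrm U}
\newcommand{\dg}{\mathrm{dg}}
\newcommand{\tr}{\mathrm{triv}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\dgcat}{\mathrm{dgcat}}
\newcommand{\Hmo}{\mathrm{Hmo}}
\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\on}{\ \mathrm{on}\ }
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[Concentration for unipotent groups and vector fields]{Motivic concentration for\\ unipotent groups and vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a connected linear algebraic group $G$ act on a smooth projective variety $X$. We prove two concentration theorems which require no characters and therefore apply to unipotent groups. First, in characteristic $p$, let $H\subset G$ be an elementary abelian $p$-group or a copy of $\alpha_p$. Then every additive invariant of $X$, with coefficients in the Tate category of $H$, is computed on the formal neighborhood of $X^H$. In particular, this neighborhood detects $K_\ast(X)/p$. Second, the Carrell--Lieberman theorem holds in every characteristic: if a vector field coming from $G$ vanishes on a locus of dimension $d$, then $\rH^b(X,\Omega^a)=0$ for $|a-b|>d$. The same is true for reductions modulo $p$ of vector fields with zeros. As applications, we bound the Frobenius slopes of $X$ and show that isolated zeros exclude torsion in crystalline and $p$-adic \'etale cohomology.
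\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:intro}

Fix an algebraically closed field $k$ of characteristic $p\geq 0$, and write $\bullet:=\Spec(k)$. The perfect complexes on a $k$-scheme or algebraic stack $Y$ form a dg category $\perf_\dg(Y)$. Algebraic $K$-theory, cyclic homology and topological Hochschild homology depend only on this dg category. They are {\em additive invariants}: functors $E\colon\dgcat(k)\to\mathrm D$, from small dg categories to an additive category, which are Morita invariant and split semi-orthogonal decompositions; see \S\ref{sub:dg}.

Thomason's concentration theorem \cite{Thomason92} says that, for an action of a diagonalizable group, the equivariant $K$-theories of a smooth scheme and of its fixed locus agree once the elements $1-\chi$ are inverted, where $\chi$ runs through the non-trivial characters. Tabuada and Van den Bergh \cite{TV} proved this for all additive invariants. Versions for stacks, sheaf theories and motivic spaces were obtained later in \cite{AKLPR,KR,Haution}. These results invert Euler classes of representations or vector bundles. That gives nothing for a unipotent group, since each of its non-zero representations has a non-zero fixed vector; see the discussion in \cite{Haution}. In this article we show that concentration nevertheless holds for unipotent groups, provided that the action extends to a connected linear group.

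Suppose that $p>0$. We call a group scheme $H$ {\em elementary} if it is isomorphic to $(\bbZ/p)^r$, with $r\geq1$, or to $\alpha_p$. The group algebras of $\bbZ/p$ and $\alpha_p$ are both isomorphic to $k[y]/y^p$. For either group, let $u$ be a generator of the one-dimensional space $\rH^2(-,k)$. Define a class $e\in\rH^\ast(H,k)$ of positive even degree by
\begin{equation}\label{eq:euler}
e:=\prod_{0\neq\chi\colon H\to\bbZ/p}\chi^\ast(u)\quad\text{if }H\simeq(\bbZ/p)^r,\qquad\qquad e:=u\quad\text{if }H\simeq\alpha_p.
\end{equation}
Given a smooth projective $H$-scheme $Y$, its {\em Tate category} $\cT_H(Y)$ is the dg category obtained from $\perf_\dg([Y/H])$ by inverting $e$; see \S\ref{sub:tate}. Starting instead with the complexes supported on an $H$-stable closed subscheme $Z$, we get a dg category $\cT_H(Y\on Z)$. The latter depends only on the formal completion of $Y$ along $Z$, with its $H$-action. When $H$ has order $p$, $\cT_H(\bullet)$ is the stable module category of $H$.

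Here is the first main result.

\begin{theorem}[Unipotent concentration]\label{thm:main}
Let $G$ be a smooth connected affine group over $k$, acting on a smooth projective $k$-scheme $X$, and let $H\subset G$ be an elementary subgroup scheme. For every additive invariant $E$, there is an isomorphism
$$
E\big(\perf_\dg(X)\otimes\cT_H(\bullet)\big)\simeq E\big(\cT_H(X\on X^H)\big),
$$
natural in $E$.
\end{theorem}

The left-hand side does not involve the action: it is the value of $E$ on $X$ itself, with fixed coefficients. The right-hand side sees only the formal neighborhood of the fixed points. In the case of algebraic $K$-theory, we can say exactly how much of $K_\ast(X)$ survives the change of coefficients.

\begin{corollary}[Algebraic $K$-theory]\label{cor:K}
In the setting of Theorem \ref{thm:main}, there are injective homomorphisms
$$
K_i(X)/p\too K_i\big(\cT_H(X\on X^H)\big),\qquad i\geq0.
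$$
Moreover, if the support of an $H$-equivariant perfect complex $\cF$ is disjoint from $X^H$, then the class of $\cF$ in $K_0(X)$ is divisible by $p$.
\end{corollary}

\begin{example}[Vector groups]
Let $G=\bbG_a^s$. Since $X$ is noetherian, finitely many elements of $G(k)$ have the same fixed points as $G$, and they generate an elementary abelian $p$-group. For this choice of $H$, the above results concentrate the invariants of $X$ along $X^G$.
\end{example}

\begin{remark}[The hypotheses]\label{rk:hyp}
The ambient affine group cannot be dispensed with. The group $\bbZ/p$ acts freely on an ordinary elliptic curve $X$, and yet $K_0(X)/p\neq0$. Nor can the formal neighborhood be replaced by the reduced fixed locus. For $1\leq n<p$, a single unipotent Jordan block defines an automorphism of $\bbP^n$ of order $p$ with one fixed point, while $K_0(\bbP^n)/p$ has dimension $n+1$.
\end{remark}

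\subsection*{Vector fields}
Let now $p\geq0$ be arbitrary. Let $X$ be a smooth proper connected $k$-scheme of dimension $n$, and $V$ a vector field on $X$ with zero scheme $Z$. Contraction with $V$ defines the Koszul complex
$$
\cK(X,V):=\big[\Omega^n_X\xrightarrow{\iota_V}\cdots\xrightarrow{\iota_V}\Omega^1_X\xrightarrow{\iota_V}\cO_X\big],
$$
with $\cO_X$ in degree zero. It is exact outside $Z$, and there is a spectral sequence
\begin{equation}\label{eq:ss}
E_1^{-a,b}=\rH^b(X,\Omega^a_X)\ \Longrightarrow\ \bbH^{b-a}(X,\cK(X,V)).
\end{equation}
Carrell and Lieberman \cite{CL1,CL2} proved that \eqref{eq:ss} degenerates for a holomorphic vector field with zeros on a compact K\"ahler manifold. Their theorem is the classical concentration statement that covers unipotent flows; see \cite{Rychlewicz} for a recent account of it and of its applications. Its proof rests on Hodge theory. We consider the following two conditions on $V$:
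\begin{itemize}
\item[(I)] {\em Integrability.} A smooth connected affine group $G$ acts on $X$, and $V$ is induced by an element of $\Lie(G)$.
\item[(L)] {\em Liftability.} We have $p>0$, and $(X,V)$ is the special fiber of a pair $(\cX,\cV)$. Here $\cX$ is smooth and proper over a discrete valuation ring of mixed characteristic with residue field $k$, and $\cV$ is a relative vector field which has a zero on the generic fiber.
\end{itemize}
The second main result extends the Carrell--Lieberman theorem to all characteristics.

\begin{theorem}[Concentration of Hodge cohomology]\label{thm:CL}
If $V$ satisfies {\rm (I)} or {\rm (L)}, then \eqref{eq:ss} degenerates at $E_1$. Consequently:
\begin{itemize}
\item[(i)] The scheme $Z$ is non-empty, and $\rH^b(X,\Omega^a_X)=0$ whenever $|a-b|>\dim Z$.
\item[(ii)] If $Z$ is finite, then $\cO(Z)$ has an increasing multiplicative filtration whose associated graded algebra is isomorphic to $\bigoplus_a\rH^a(X,\Omega_X^a)$.
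\end{itemize}
\end{theorem}

There is no restriction on $p$ in terms of $n$, no lifting hypothesis in (I), and no bound on the ramification in (L). In characteristic zero, every vector field with a zero satisfies (I) by Lemma \ref{lem:char0}, so we obtain an algebraic proof of the original theorem for smooth proper varieties. When $G$ is a torus and $X$ is projective, the vanishing in (i) also follows from the motivic Bia{\l}ynicki-Birula decomposition \cite{Brosnan}. We know of no earlier version in positive characteristic that covers $\bbG_a$-actions.

\begin{example}[Enriques surfaces]
For $p>0$ the mere existence of a zero is not enough. Let $X$ be a supersingular Enriques surface in characteristic $2$ whose canonical cover is normal; see \cite{BM,Matsumoto}. It carries a $1$-form vanishing exactly below the finitely many singular points of that cover. Since $\omega_X\simeq\cO_X$, this gives a vector field with a zero scheme of length $12$. However, $\rH^2(X,\cO_X)\neq0$.
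\end{example}

\subsection*{Slopes and torsion}
Theorem \ref{thm:CL} has the following arithmetic consequences. We write $h^{a,a}:=\dim\rH^a(X,\Omega_X^a)$.

\begin{corollary}[Crystalline cohomology]\label{cor:crys}
Suppose that $p>0$ and that $V$ satisfies {\rm (I)} or {\rm (L)}. Put $d:=\dim Z$.
\begin{itemize}
\item[(i)] The Frobenius slopes of $\rH^i_\crys(X/W(k))[1/p]$ lie in $[\frac{i-d}2,\frac{i+d}2]$.
\item[(ii)] If $d=0$, then the Hodge--de Rham spectral sequence of $X$ degenerates. The crystalline cohomology of $X$ is then torsion-free and zero in odd degrees, and its total rank is the length of $Z$.
\item[(iii)] If $d=0$ and $X$ comes from a projective $\bbF_q$-scheme $X_0$, then we have $|X_0(\bbF_{q^s})|=\sum_ah^{a,a}q^{as}$ for all sufficiently divisible $s$.
\end{itemize}
\end{corollary}

\begin{corollary}[\'Etale cohomology]\label{cor:etale}
Let $R$ be a complete discrete valuation ring of mixed characteristic $(0,p)$, with residue field $k$ and fraction field $F$. Let $\cX$ be a smooth proper connected $R$-scheme. Suppose that $\cX$ has a relative vector field whose zero scheme on the special fiber is finite and non-empty. Then $\rH^\ast_{\text{\rm\'et}}(\cX_{\overline F},\bbZ_p)$ is torsion-free.
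\end{corollary}

Corollary \ref{cor:etale} concerns the integral cohomology of a variety in characteristic zero, about which the classical theorem gives only rational information.

\subsection*{Proofs}
Both theorems come from letting the group act on {\em only one} factor of $X\times X$. The diagonal is not stable under this action. When the group is connected and solvable, however, the class of the diagonal has a stable representative. This representative is an equivariant correspondence between $X$ with the given action and $X$ with the trivial action. We use it in $K_0$ for Theorem \ref{thm:main} and in the Chow group for Theorem \ref{thm:CL}.

Several ingredients are borrowed. The passage from $K_0$ to all additive invariants through a category of correspondences follows \cite{TV}. Inverting the class \eqref{eq:euler} goes back to Borel and Quillen \cite{Quillen71}, and our Tate categories are coherent analogues of those of Treumann \cite{Treumann}. Moving the diagonal is the method of Bloch and Srinivas \cite{BS}. The existence of stable representatives of cycle classes is due to Hirschowitz \cite{Hirschowitz}; see also \cite{FMSS}. Subvarieties tangent to $V$ already play a role in the complex theory \cite{ACL}.

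We do not prove that the Chow motive of $X$ is a sum of Tate motives when $Z$ is finite. Over the complex numbers, and with rational coefficients, this is predicted by the Hodge and Bloch--Beilinson conjectures. As far as we know it remains open; see \cite{Hu} for partial results.

\section{Preliminaries}

\subsection{Dg categories and additive invariants}\label{sub:dg}
Our references are \cite{Keller,book}. For small dg categories $\cA$ and $\cB$, let $\rep(\cA,\cB)$ be the derived category of those $\cA$-$\cB$-bimodules which are compact over $\cB$ at each object of $\cA$. The additive category $\Hmo_0(k)$ has the small dg categories as objects and the groups $K_0\rep(\cA,\cB)$ as morphisms. Every additive invariant is the composite of the canonical functor $\U\colon\dgcat(k)\to\Hmo_0(k)$ with an essentially unique additive functor \cite[\S2.3]{book}. Thus it suffices to prove Theorem \ref{thm:main} for $E=\U$.

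We use two properties of the dg quotient $\cA/\cN$ by a full dg subcategory \cite[\S1.6]{Drinfeld}. It commutes with tensoring by a dg category. Moreover, $\rep(\cA/\cN,\cB)$ is the full triangulated subcategory of $\rep(\cA,\cB)$ formed by the bimodules which vanish on $\cN$. By $K$-theory we mean nonconnective $K$-theory, for which dg quotients give long exact sequences \cite{Schlichting}.

\subsection{Tate categories}\label{sub:tate}
Let $H$ be elementary, $m$ the degree of $e$, and $Y$ a smooth projective $H$-scheme. Put $\cD_H(Y):=\perf_\dg([Y/H])$. Its homotopy category is the bounded derived category of $H$-equivariant coherent sheaves. Morphisms and triangles in a dg category will always be understood in its homotopy category.

View $e$ as a morphism $k\to k[m]$ in $\cD_H(\bullet)$, with cone $C_e$. Tensoring with it gives natural morphisms $e\colon\cF\to\cF[m]$ in $\cD_H(Y)$. The objects on which $e$ is nilpotent form a thick tensor ideal $\cN_H(Y)$. It is generated, as a thick subcategory, by the objects $\cF\otimes C_e$. Indeed, $e^2$ vanishes on $C_e$. Conversely, if $e^j$ vanishes on $\cF$, then $\cF[1]$ is a summand of $\cF\otimes\mathrm{cone}(e^j)$, which is an iterated extension of shifts of $\cF\otimes C_e$.

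For an $H$-stable closed subscheme $Z$, let $\cD_H(Y\on Z)$ consist of the complexes acyclic outside $Z$. We define
$$
\cT_H(Y):=\frac{\cD_H(Y)}{\cN_H(Y)},\qquad
\cT_H(Y\on Z):=\frac{\cD_H(Y\on Z)}{\cN_H(Y)\cap\cD_H(Y\on Z)}.
$$
By the Artin--Rees lemma, $\cD_H(Y\on Z)$ is the bounded derived dg category of equivariant coherent sheaves killed by a power of the ideal of $Z$. Hence $\cT_H(Y\on Z)$ depends only on the formal $H$-scheme obtained by completing along $Z$.

The next lemma is standard; compare \cite[\S3]{Balmer}.

\begin{lemma}\label{lem:hom}
In both $\cT_H(Y)$ and $\cT_H(Y\on Z)$, the graded space of morphisms from $\cF$ to $\cF'$ is $\Ext^\ast_{[Y/H]}(\cF,\cF')[e^{-1}]$. In particular, the functor $\cT_H(Y\on Z)\to\cT_H(Y)$ is fully faithful.
\end{lemma}

\begin{proof}
Morphisms in the quotient are computed as a colimit over the maps $s\colon\cF'\to\cF''$ on whose fiber $e$ is nilpotent. If $e^j$ vanishes on the fiber of $s$, then by naturality $e^j\colon\cF'\to\cF'[mj]$ factors through $s$. So the powers of $e$ are cofinal.
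\end{proof}

\subsection{Cycle classes in Hodge cohomology}\label{sub:cycle}
Let $Y$ be smooth over $k$, and let $W\subset Y$ be an integral closed subscheme of codimension $c$, with generic point $\eta$. For a vector bundle $\cF$, local cohomology vanishes in degrees below the codimension of the support. Applying this to $W$ and to its proper closed subsets gives
\begin{equation}\label{eq:purity}
\rH^i_W(Y,\cF)=0\ \text{ for }i<c,\qquad\quad \rH^c_W(Y,\cF)\hookrightarrow\rH^c_{\mathfrak m_\eta}(\cF_\eta).
\end{equation}
We need the following facts, valid in every characteristic \cite[\S3]{CR}.
\begin{itemize}
\item[(a)] There is a class $\cl(W)\in\rH^c_W(Y,\Omega^c_Y)$ whose image at $\eta$ is, up to sign, the generalized fraction
$$\begin{bmatrix}df_1\wedge\cdots\wedge df_c\\ f_1,\dots,f_c\end{bmatrix},$$
where $f_1,\dots,f_c$ generate $\mathfrak m_\eta$.
\item[(b)] These classes induce a homomorphism $\cl\colon\mathrm{CH}^c(Y)\to\rH^c(Y,\Omega_Y^c)$.
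\item[(c)] For $X$ smooth and proper, the class of the diagonal $\Delta\subset X\times X$ acts as the identity on Hodge cohomology. If $X$ is connected of dimension $n$, its K\"unneth component in $\rH^b(X,\Omega_X^a)\otimes\rH^{n-b}(X,\Omega_X^{n-a})$ is therefore, up to sign, the identity tensor for Serre duality.
\end{itemize}

\section{Category of equivariant correspondences}\label{sec:corr}

In this section we compare a given action with the trivial one. We write $X^\tr$ for the scheme $X$ equipped with the trivial action.

\subsection*{Definition of the category $\Corr^N$}
Let $N$ be a smooth connected unipotent group. The objects of $\Corr^N$ are the smooth projective $N$-schemes, and
$$
\Hom_{\Corr^N}(Y_1,Y_2):=K_0([(Y_1\times Y_2)/N]).
$$
Composition is convolution of kernels, and the identities are the structure sheaves of the diagonals. For the trivial group we write $\Corr$.

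\begin{proposition}\label{prop:untwist}
The forgetful functor $\Corr^N\to\Corr$ is fully faithful. In particular, for every smooth projective $N$-scheme $X$, the identity of $X$ in $\Corr$ lifts to a unique isomorphism $\theta\colon X\to X^\tr$ in $\Corr^N$.
\end{proposition}

\begin{proof}
We must check the known fact that $K_0([Y/N])\to K_0(Y)$ is bijective for every smooth projective $N$-scheme $Y$. If $N\neq1$, choose a smooth connected normal subgroup $N'$ with $N/N'\simeq\bbG_a$. Then
$$[Y/N']\simeq[(Y\times\bbG_a)/N]\too[Y/N]$$
is a torsor under the trivial line bundle. By equivariant homotopy invariance \cite[Thm.~4.1]{Thomason87}, it induces an isomorphism on $G_0$, which equals $K_0$ by smoothness. We conclude by induction on $\dim N$.
\end{proof}

\subsection*{Realizations in $\Hmo_0(k)$}
Let $H\subset N$ be an elementary subgroup scheme.

\begin{proposition}\label{prop:real}
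The assignments sending $Y$ to $\U(\perf_\dg(Y))$, to $\U(\cD_H(Y))$, and to $\U(\cT_H(Y))$ extend to functors $\Corr^N\to\Hmo_0(k)$. The first factors through $\Corr$. The forgetful and quotient functors define natural transformations
$$
\U(\perf_\dg(Y))\longleftarrow\U(\cD_H(Y))\too\U(\cT_H(Y)).
$$
\end{proposition}

\begin{proof}
An $N$-equivariant perfect complex $\cP$ on $Y_1\times Y_2$ is in particular $H$-equivariant. It therefore defines a Fourier--Mukai functor
$$
\Phi_\cP\colon\cD_H(Y_1)\too\cD_H(Y_2),\qquad\cF\mapsto q_{2\ast}(q_1^\ast\cF\otimes\cP).
$$
All operations are derived, and $q_{2\ast}$ preserves perfect complexes because $q_2$ is smooth and projective. The assignment $\cP\mapsto\Phi_\cP$ is an exact functor with values in $\rep(\cD_H(Y_1),\cD_H(Y_2))$. By flat base change and the projection formula, it takes convolution to composition. Passing to $K_0$ gives the second functor. The first is obtained in the same way after forgetting the action, which commutes with all these operations.

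The projection formula also gives $\Phi_\cP(\cF\otimes C_e)\simeq\Phi_\cP(\cF)\otimes C_e$. Hence $\Phi_\cP$ maps $\cN_H(Y_1)$ into $\cN_H(Y_2)$. By \S\ref{sub:dg}, we get an exact functor from kernels to $\rep(\cT_H(Y_1),\cT_H(Y_2))$, compatible with composition and with the quotient functors. Passing to $K_0$ finishes the proof.
\end{proof}

\subsection*{Stable cycles}
For Hodge cohomology we use cycles in place of perfect complexes. We recall the proof of Hirschowitz's lemma, to make clear that it holds in any characteristic.

\begin{lemma}\label{lem:stable}
Let a smooth connected solvable affine group $B$ act on a proper $k$-scheme $Y$. Then $\mathrm{CH}_\ast(Y)$ is generated by $B$-stable integral closed subschemes.
\end{lemma}

\begin{proof}
If $B\neq1$, choose a smooth connected normal subgroup $B'$ such that $C:=B/B'$ is $\bbG_a$ or $\bbG_m$. By induction, it suffices to treat the class of a $B'$-stable integral subscheme $W$. The action of $B$ on $C$ extends to $\bbP^1$ and fixes $\infty$. Let $\cW\subset\bbP^1\times Y$ be the closure of
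$$B\times^{B'}W\ \subset\ B\times^{B'}Y\simeq C\times Y.$$
It is integral and $B$-stable, and its fiber over the identity of $C$ is $W$. Hence $[W]$ is rationally equivalent to the cycle of the fiber $\cW_\infty$. This fiber is $B$-stable. Since $B$ is smooth and connected, so are its reduced irreducible components.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection*{Proof of Theorem \ref{thm:main}}
We first show that Tate categories are supported on the fixed locus. This step does not use the group $G$.

\begin{lemma}\label{lem:vanish}
Let an elementary group scheme $H$ act without fixed points on an affine $k$-scheme $\Spec(A)$ of finite type. Then $e$ maps to zero in $\rH^m(H,A)$.
\end{lemma}

\begin{proof}
If $H\simeq\alpha_p$, all stabilizers are trivial. So $[\Spec(A)/H]$ is the affine scheme $\Spec(A^H)$, and $\rH^m(H,A)=0$.

Let $H\simeq(\bbZ/p)^r$. The formation of the $A^H$-module $\rH^m(H,A)$ commutes with flat base change, so we may complete at a maximal ideal of $A^H$. Then $A$ becomes the product of the completed local rings $\widehat\cO_x$ at the points $x$ of an orbit. If $I$ is the stabilizer of such a point, Shapiro's lemma identifies the cohomology group with $\rH^m(I,\widehat\cO_x)$, and the class in question with the image of $e|_I$. As $I\neq H$, some non-zero $\chi\colon H\to\bbZ/p$ vanishes on $I$. Hence $e|_I=0$.
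\end{proof}

\begin{proposition}\label{prop:support}
For every smooth projective $H$-scheme $Y$, the functor $\cT_H(Y\on Y^H)\to\cT_H(Y)$ is a Morita equivalence. Moreover, every complex whose support is disjoint from $Y^H$ vanishes in $\cT_H(Y)$.
\end{proposition}

\begin{proof}
The quotient $Y/H$ is projective, and the map $\pi\colon Y\to Y/H$ is finite, with the orbits as its set-theoretic fibers. Choose sections of an ample line bundle on $Y/H$ whose common zero set is $\pi(Y^H)$. Pulling back, we get an equivariant line bundle $\cL$ with invariant sections $s_1,\dots,s_l$ whose common zero set is $Y^H$. Each open set $\{s_i\neq0\}=\Spec(A_i)$ is affine, $H$-stable, and free of fixed points.

Cohomology of quasi-coherent sheaves on $[Y/H]$ commutes with filtered colimits. Therefore
$$
\rH^m(H,A_i)\simeq\varinjlim_j\rH^m([Y/H],\cL^{\otimes j}),
$$
where the transition maps are multiplication by $s_i$. By Lemma \ref{lem:vanish}, there is a $j\geq1$ with $s_i^je=0$ for all $i$. By Lemma \ref{lem:hom}, the morphism $s_i^j\colon\cO_Y\to\cL^{\otimes j}$ then vanishes in $\cT_H(Y)$. So $\cO_Y$ becomes a direct summand of its fiber $Q_i$.

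Since $\cN_H(Y)$ is a tensor ideal, every object $\cF$ is, in $\cT_H(Y)$, a direct summand of $\cF\otimes Q_1\otimes\cdots\otimes Q_l$. This complex is supported on $\mathrm{supp}(\cF)\cap Y^H$. Together with the full faithfulness in Lemma \ref{lem:hom}, this proves both claims.
\end{proof}

Next we treat the trivial action.

\begin{proposition}\label{prop:trivial}
The triangulated category underlying $\cD_H(X^\tr)$ is generated by the coherent sheaves with trivial $H$-action. The external tensor product induces a Morita equivalence $\perf_\dg(X)\otimes\cT_H(\bullet)\simeq\cT_H(X^\tr)$.
\end{proposition}

\begin{proof}
An equivariant sheaf on $X^\tr$ is a module over $\cO_X\otimes kH$, where $kH$ is the group algebra. The augmentation ideal of $kH$ is nilpotent, which gives the first claim.

The external product maps $\perf_\dg(X)\otimes\cN_H(\bullet)$ into $\cN_H(X^\tr)$. Hence it descends to the quotients, and its image generates. The complex $\mathbf R\Hom_X(\cF,\cF')$ has finite-dimensional cohomology and trivial $H$-action, so
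$$
\Ext^\ast_{[X^\tr/H]}(\cF\boxtimes M,\cF'\boxtimes M')\simeq\Ext^\ast_X(\cF,\cF')\otimes\Ext^\ast_H(M,M').
$$
Inverting $e$ and using Lemma \ref{lem:hom}, we obtain full faithfulness.
\end{proof}

\begin{lemma}\label{lem:borel}
Every elementary subgroup scheme $H$ of a smooth connected affine group $G$ is contained in a smooth connected unipotent subgroup $N$ of $G$.
\end{lemma}

\begin{proof}
It suffices to find a Borel subgroup $B$ containing $H$. Indeed, $H$ then maps trivially to the torus $B/R_u(B)$, and we take $N=R_u(B)$. If $H$ is constant, we apply to $G/R_u(G)$ the theorem of Borel and Tits that every group of unipotent elements of a connected reductive group lies in a Borel subgroup \cite[\S30.4]{Humphreys}. If $H\simeq\alpha_p$, we use that $\Lie(G)$ is the union of the Lie algebras of the Borel subgroups \cite[14.25]{Borel}. The line $\Lie(H)$ thus lies in some $\Lie(B)$, and since $H$ has height one, $H\subset B$.
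\end{proof}

Choose $N$ as in Lemma \ref{lem:borel}. Propositions \ref{prop:support}, \ref{prop:untwist}, \ref{prop:real} and \ref{prop:trivial} give isomorphisms
$$
\U(\cT_H(X\on X^H))\simeq\U(\cT_H(X))\xrightarrow[\simeq]{\ \theta\ }\U(\cT_H(X^\tr))\simeq\U(\perf_\dg(X)\otimes\cT_H(\bullet))
$$
in $\Hmo_0(k)$. By \S\ref{sub:dg}, this proves Theorem \ref{thm:main}.

\subsection*{Proof of Corollary \ref{cor:K}}
For $Y=X$ or $Y=X^\tr$, consider the forgetful and quotient maps
\begin{equation}\label{eq:span}
K_i(X)\xleftarrow{\ f_Y\ }K_i(\cD_H(Y))\xrightarrow{\ t_Y\ }K_i(\cT_H(Y)).
\end{equation}

\begin{proposition}\label{prop:kernel}
In both cases $f_Y$ is bijective, and $f_Y(\ker t_Y)=pK_i(X)$.
\end{proposition}

\begin{proof}
By Propositions \ref{prop:untwist} and \ref{prop:real}, $\theta$ identifies the two diagrams \eqref{eq:span} and acts as the identity on $K_i(X)$. So we may take $Y=X^\tr$. By d\'evissage \cite[\S5]{Quillen73}, endowing sheaves with the trivial action gives an isomorphism $K_i(X)\simeq K_i(\cD_H(Y))$, and its inverse is $f_Y$. By localization, $\ker t_Y$ is the image of $K_i(\cN_H(Y))$. Put $\Lambda:=k[y]/y^p$, and call {\em projections} the algebra maps $\chi\colon kH\to\Lambda$ which occur in \eqref{eq:euler}. For $H\simeq\alpha_p$ there is a single projection, and it is an isomorphism.

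Let $M$ be the pull-back of the free module $\Lambda$ along a projection $\chi$. The class $\chi^\ast(u)$ acts as zero on $M$. Hence $\cF\mapsto\cF\boxtimes M$ maps $\perf_\dg(X)$ into $\cN_H(Y)$. Since $\dim M=p$, this shows that $pK_i(X)\subset f_Y(\ker t_Y)$.

For the converse, we choose an algebra map $\rho\colon\Lambda\to kH$ whose composite with every projection is an isomorphism. This is trivial for $\alpha_p$. If $H\simeq(\bbZ/p)^r$ has basis $g_1,\dots,g_r$, put $\rho(y):=\sum_j\lambda_j(g_j-1)$, where $\lambda_1,\dots,\lambda_r\in k$ are linearly independent over $\bbF_p$. The linear coefficient of $\chi\rho(y)$ is then a non-trivial $\bbF_p$-linear combination of the $\lambda_j$, so it is non-zero.

Restriction along $\rho$ respects Yoneda products. It therefore takes $e$ to a non-zero multiple of $u^{m/2}\in\Ext^m_\Lambda(k,k)$. The periodic resolution of $k$ shows that the cone of this class is a perfect complex of $\Lambda$-modules. By Proposition \ref{prop:trivial}, the thick subcategory $\cN_H(Y)$ is generated by the objects $\cF\boxtimes C_e$ with $\cF\in\perf_\dg(X)$. So restriction along $\rho$ maps $\cN_H(Y)$ into the perfect complexes on $X_\Lambda:=X\times\Spec(\Lambda)$.

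It follows that $K_i(\cN_H(Y))\to K_i(X)$ factors through the push-forward $K_i(X_\Lambda)\to K_i(X)$. Filtering $\Lambda$ by the powers of $y$ and using additivity, we see that this push-forward is $p$ times the pull-back along $X\hookrightarrow X_\Lambda$. Hence $f_Y(\ker t_Y)\subset pK_i(X)$.
\end{proof}

By Propositions \ref{prop:kernel} and \ref{prop:support}, the map $t_Xf_X^{-1}$ induces the required injection. If the support of $\cF$ is disjoint from $X^H$, then $t_X[\cF]=0$ by Proposition \ref{prop:support}, and so $f_X[\cF]\in pK_0(X)$. This proves Corollary \ref{cor:K}.

\subsection*{Proof of Theorem \ref{thm:CL}}
Let $D$ be a vector field on a smooth $k$-scheme $Y$. Denote by $\cK_a(Y,D)$ the subcomplex $[\Omega^a_Y\to\cdots\to\cO_Y]$ of $\cK(Y,D)$. There are exact sequences
\begin{equation}\label{eq:ses}
0\too\cK_{a-1}(Y,D)\too\cK_a(Y,D)\too\Omega^a_Y[a]\too0.
\end{equation}
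We say that a class in $\rH^b(Y,\Omega_Y^a)$ {\em extends} if it lies in the image of the map
\begin{equation}\label{eq:edge}
\bbH^{b-a}(Y,\cK_a(Y,D))\too\rH^b(Y,\Omega^a_Y).
\end{equation}
The spectral sequence of $(Y,D)$ degenerates at $E_1$ exactly when all classes extend. A closed subscheme is {\em $D$-invariant} if the derivation $D$ preserves its ideal.

\begin{lemma}\label{lem:extend}
The cycle class of a $D$-invariant integral closed subscheme extends.
\end{lemma}

\begin{proof}
Let $W$ be such a subscheme, of codimension $c$. We lift $\cl(W)$ to $\bbH^0_W(Y,\cK_c)$. By \eqref{eq:ses}, the obstruction lies in $\bbH^1_W(Y,\cK_{c-1})$. The groups $\rH^{a+1}_W(Y,\Omega_Y^a)$ vanish for $a\leq c-2$ by \eqref{eq:purity}, so $\bbH^1_W(Y,\cK_{c-2})=0$. Hence $\bbH^1_W(Y,\cK_{c-1})$ injects into $\rH^c_W(Y,\Omega_Y^{c-1})$, where the obstruction becomes $\pm\iota_D\cl(W)$.

By \eqref{eq:purity} again, we may compute this class at the generic point of $W$. By \S\ref{sub:cycle}(a), there it equals
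$$
\sum_{j=1}^c\pm\,D(f_j)\begin{bmatrix}df_1\wedge\cdots\wedge\widehat{df_j}\wedge\cdots\wedge df_c\\ f_1,\dots,f_c\end{bmatrix}.
$$
Each of these fractions is annihilated by the ideal $(f_1,\dots,f_c)$. Since $W$ is $D$-invariant, this ideal contains $D(f_j)$. So the obstruction is zero.
\end{proof}

From now on, $Y=X\times X$ and $D=(V,0)$.

\begin{proposition}\label{prop:diagonal}
If $\cl(\Delta)\in\rH^n(Y,\Omega_Y^n)$ extends, then \eqref{eq:ss} degenerates at $E_1$.
\end{proposition}

\begin{proof}
Contraction with $D$ acts only on the first factor of $\Omega^i_X\boxtimes\Omega^j_X$. Hence
$$
\cK_n(Y,D)\simeq\bigoplus_{a=0}^n\cK_a(X,V)\boxtimes\Omega_X^{n-a}[n-a].
$$
By the K\"unneth formula, the map $\bbH^0(Y,\cK_n(Y,D))\to\rH^n(Y,\Omega_Y^n)$ is the direct sum over $a$ and $b$ of the maps
$$
\bbH^{b-a}(X,\cK_a(X,V))\otimes\rH^{n-b}(X,\Omega_X^{n-a})\too\rH^b(X,\Omega_X^a)\otimes\rH^{n-b}(X,\Omega_X^{n-a}).
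$$
Up to sign, these are given by \eqref{eq:edge} for $(X,V)$ on the first factor and by the identity on the second. Let $S\subset\rH^b(X,\Omega_X^a)$ be the subspace of classes that extend. By the hypothesis and \S\ref{sub:cycle}(c), the identity tensor lies in $S\otimes\rH^b(X,\Omega_X^a)^\vee$. This forces $S=\rH^b(X,\Omega_X^a)$.
\end{proof}

To prove degeneration, it remains to write $\cl(\Delta)$ as a linear combination of classes of $D$-invariant integral subschemes.

Suppose first that (I) holds. By \cite[14.25]{Borel}, $V$ is induced by an element of $\Lie(B)$ for some Borel subgroup $B\subset G$. Applying Lemma \ref{lem:stable} to the $B$-scheme $X\times X^\tr$, we get
\begin{equation}\label{eq:move}
[\Delta]=\sum\nolimits_i n_i[W_i]\quad\text{in }\mathrm{CH}^n(Y),
\end{equation}
with $n_i\in\bbZ$ and $W_i$ integral and $B$-stable. In particular the $W_i$ are $D$-invariant, as required.

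For condition (L) we need two more lemmas.

\begin{lemma}\label{lem:char0}
Over an algebraically closed field of characteristic zero, every vector field with a zero on a smooth proper connected scheme satisfies {\rm (I)}.
\end{lemma}

\begin{proof}
Let $x$ be a zero, and let $G$ be the identity component of the stabilizer of $x$ in the automorphism group scheme. The group $G$ is smooth by Cartier's theorem, and $\Lie(G)$ is the space of vector fields vanishing at $x$. The kernels of the actions of $G$ on the algebras $\cO_x/\mathfrak m_x^j$ form a decreasing sequence of closed subgroups with trivial intersection. So one of these actions is faithful, and $G$ is affine.
\end{proof}

In characteristic $p$, the reduced components of an invariant subscheme need not be invariant. The next lemma shows that such components do not contribute to Hodge cohomology.

\begin{lemma}\label{lem:length}
Let $(A,\mathfrak m)$ be an artinian local $\bbF_p$-algebra with a derivation $\partial$ such that $\partial(\mathfrak m)\not\subset\mathfrak m$. Then $p$ divides the length of $A$.
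\end{lemma}

\begin{proof}
Choose $f\in\mathfrak m$ with $\partial f$ a unit, and let $\ell_j$ be the length of $f^jA/f^{j+1}A$. Multiplication by $f$ maps $f^{j-1}A/f^jA$ onto $f^jA/f^{j+1}A$. If $f^ja\in f^{j+1}A$, then applying $\partial$ gives $j(\partial f)f^{j-1}a\in f^jA$. So this map is also injective when $p\nmid j$. Thus $\ell_{pi}=\ell_{pi+1}=\dots=\ell_{pi+p-1}$ for every $i\geq0$, and $A$ has length $p\sum_i\ell_{pi}$.
\end{proof}

Suppose now that (L) holds, over a discrete valuation ring $R$. The geometric generic fiber of $\cX$ is connected, because $X$ is. By Lemma \ref{lem:char0}, a relation \eqref{eq:move} holds on the square of this fiber, with $(\cV,0)$-invariant $W_i$. The relation is defined over a finite extension of the fraction field. We replace $R$ by a localization of its normalization in that extension, which does not change the residue field $k$.

Let $\cW_i\subset\cX\times_R\cX$ be the closure of $W_i$. Its ideal consists of the functions which generically lie in the ideal of $W_i$, so it is preserved by $(\cV,0)$. The special fiber $\cW_{i,k}$ is therefore $D$-invariant. Specialization of cycles \cite[\S20.3]{Fulton} gives
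$$[\Delta]=\sum\nolimits_in_i[\cW_{i,k}]\quad\text{in }\mathrm{CH}^n(Y).$$
Let $W$ be a reduced irreducible component of $\cW_{i,k}$, and $A$ the local ring of $\cW_{i,k}$ at the generic point of $W$. Then $D$ induces a derivation of $A$. If it preserves the maximal ideal, then $W$ is $D$-invariant. Otherwise, by Lemma \ref{lem:length}, the multiplicity of $W$ in $[\cW_{i,k}]$ is divisible by $p$, and $W$ contributes zero to the $k$-vector space $\rH^n(Y,\Omega_Y^n)$. So $\cl(\Delta)$ is again a combination of classes of $D$-invariant integral subschemes.

In both cases, Lemma \ref{lem:extend} and Proposition \ref{prop:diagonal} show that \eqref{eq:ss} degenerates. Thus $\bbH^i(X,\cK(X,V))$ has a filtration with graded pieces $\rH^{a+i}(X,\Omega_X^a)$.

We deduce (i). Since $\rH^0(X,\cO_X)\neq0$, the complex $\cK(X,V)$ is not exact, so $Z\neq\emptyset$. Its cohomology sheaves are supported on $Z$ and lie in non-positive degrees. Hence $\bbH^i(X,\cK(X,V))=0$ for $i>\dim Z$. This gives the vanishing for $b-a>\dim Z$, and Serre duality gives it for $a-b>\dim Z$.

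For (ii), if $Z$ is finite, then $V$ is a regular section and $\cK(X,V)$ resolves $\cO_Z$. Moreover, $\cK(X,V)$ is a sheaf of dg algebras with $\cK_a\cdot\cK_{a'}\subset\cK_{a+a'}$. So the filtration of $\bbH^0(X,\cK(X,V))=\cO(Z)$ is multiplicative, with associated graded algebra $\bigoplus_a\rH^a(X,\Omega_X^a)$. This proves Theorem \ref{thm:CL}.

\subsection*{Proof of Corollary \ref{cor:crys}}
(i) For a smooth proper $X$, the Newton polygon of $\rH^i_\crys[1/p]$ lies on or above the polygon with slopes $a$ of multiplicity $\dim\rH^{i-a}(X,\Omega_X^a)$; see \cite[Thm.~8.39]{BO}. By Theorem \ref{thm:CL}(i), these multiplicities vanish for $a<(i-d)/2$, which gives the lower bound. By Poincar\'e duality, if $\lambda$ is a slope in degree $i$, then $n-\lambda$ is a slope in degree $2n-i$. This gives the upper bound.

(ii) When $d=0$, Hodge cohomology lies in even total degrees. So the Hodge--de Rham spectral sequence degenerates, and $\rH^i_\dR(X)=0$ for $i$ odd. Consider the exact sequences
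$$
0\too\rH^i_\crys/p\too\rH^i_\dR(X)\too\rH^{i+1}_\crys[p]\too0
$$
for odd $i$. The modules $\rH^i_\crys$ are finitely generated, so they vanish in odd degrees and are free in even degrees. The total rank is $\sum_ah^{a,a}$, which is the length of $Z$ by Theorem \ref{thm:CL}(ii).

(iii) The characteristic polynomial of the $q$-Frobenius on $\rH^{2a}_\crys[1/p]$ has integer coefficients, and its complex roots $\alpha$ have absolute value $q^a$; see \cite{Deligne,KM}. By (i), each $\alpha/q^a$ is a unit at all places above $p$. Hence it is an algebraic integer whose conjugates all have absolute value one, that is, a root of unity. The claim now follows from (ii) and the Lefschetz trace formula.

\subsection*{Proof of Corollary \ref{cor:etale}}
The special fiber $X$ is connected, because $R$ is complete. Let $n$ be its dimension. The zero scheme of the vector field is cut out locally by $n$ equations in the regular $(n+1)$-dimensional scheme $\cX$. So it has dimension at least one at each of its closed points. As its special fiber is finite and non-empty, it meets the generic fiber. Thus (L) holds, and the crystalline cohomology of $X$ is torsion-free by Corollary \ref{cor:crys}(ii). By Bhatt, Morrow and Scholze \cite[Thm.~1.1(ii)]{BMS}, $\rH^i_{\text{\'et}}(\cX_{\overline F},\bbZ_p)$ is torsion-free whenever $\rH^i_\crys(X/W(k))$ is. This proves Corollary \ref{cor:etale}.

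\begin{thebibliography}{99}

\bibitem{ACL} E.~Akyildiz, J.~B.~Carrell and D.~I.~Lieberman, {\em Zeros of holomorphic vector fields on singular spaces and intersection rings of Schubert varieties}. Compositio Math. {\bf 57} (1986).

\bibitem{AKLPR} D.~Aranha, A.~A.~Khan, A.~Latyntsev, H.~Park and C.~Ravi, {\em The stacky concentration theorem}. arXiv:2407.08747.

\bibitem{Balmer} P.~Balmer, {\em Spectra, spectra, spectra -- tensor triangular spectra versus Zariski spectra of endomorphism rings}. Algebr. Geom. Topol. {\bf 10} (2010).

\bibitem{BO} P.~Berthelot and A.~Ogus, {\em Notes on crystalline cohomology}. Princeton University Press, 1978.

\bibitem{BMS} B.~Bhatt, M.~Morrow and P.~Scholze, {\em Integral $p$-adic Hodge theory}. Publ. Math. IH\'ES {\bf 128} (2018).

\bibitem{BS} S.~Bloch and V.~Srinivas, {\em Remarks on correspondences and algebraic cycles}. Amer. J. Math. {\bf 105} (1983).

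\bibitem{BM} E.~Bombieri and D.~Mumford, {\em Enriques' classification of surfaces in char.~$p$, III}. Invent. Math. {\bf 35} (1976).

\bibitem{Borel} A.~Borel, {\em Linear algebraic groups}. Second edition, Graduate Texts in Mathematics {\bf 126}, Springer, 1991.

\bibitem{Brosnan} P.~Brosnan, {\em On motivic decompositions arising from the method of Bia{\l}ynicki-Birula}. Invent. Math. {\bf 161} (2005).

\bibitem{CL1} J.~B.~Carrell and D.~I.~Lieberman, {\em Holomorphic vector fields and Kaehler manifolds}. Invent. Math. {\bf 21} (1973).

\bibitem{CL2} J.~B.~Carrell and D.~I.~Lieberman, {\em Vector fields and Chern numbers}. Math. Ann. {\bf 225} (1977).

\bibitem{CR} A.~Chatzistamatiou and K.~R\"ulling, {\em Higher direct images of the structure sheaf in positive characteristic}. Algebra Number Theory {\bf 5} (2011).

\bibitem{Deligne} P.~Deligne, {\em La conjecture de Weil. I}. Publ. Math. IH\'ES {\bf 43} (1974).

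\bibitem{Drinfeld} V.~Drinfeld, {\em DG quotients of DG categories}. J. Algebra {\bf 272} (2004).

\bibitem{Fulton} W.~Fulton, {\em Intersection theory}. Second edition, Springer, 1998.

\bibitem{FMSS} W.~Fulton, R.~MacPherson, F.~Sottile and B.~Sturmfels, {\em Intersection theory on spherical varieties}. J. Algebraic Geom. {\bf 4} (1995).

\bibitem{Haution} O.~Haution, {\em The geometric concentration theorem}. arXiv:2308.05651.

\bibitem{Hirschowitz} A.~Hirschowitz, {\em Le groupe de Chow \'equivariant}. C. R. Acad. Sci. Paris S\'er. I Math. {\bf 298} (1984).

\bibitem{Hu} W.~Hu, {\em Holomorphic vector fields and Chow groups}. arXiv:1911.04701.

\bibitem{Humphreys} J.~E.~Humphreys, {\em Linear algebraic groups}. Graduate Texts in Mathematics {\bf 21}, Springer, 1975.

\bibitem{KM} N.~Katz and W.~Messing, {\em Some consequences of the Riemann hypothesis for varieties over finite fields}. Invent. Math. {\bf 23} (1974).

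\bibitem{Keller} B.~Keller, {\em On differential graded categories}. International Congress of Mathematicians (Madrid), Vol.~II, Eur. Math. Soc., 2006.

\bibitem{KR} A.~A.~Khan and C.~Ravi, {\em Categorical concentration}. arXiv:2308.01652.

\bibitem{Matsumoto} Y.~Matsumoto, {\em Canonical coverings of Enriques surfaces in characteristic $2$}. arXiv:1812.06914.

\bibitem{Quillen71} D.~Quillen, {\em The spectrum of an equivariant cohomology ring. I}. Ann. of Math. {\bf 94} (1971).

\bibitem{Quillen73} D.~Quillen, {\em Higher algebraic $K$-theory. I}. Lecture Notes in Math. {\bf 341}, Springer, 1973.

\bibitem{Rychlewicz} K.~Rychlewicz, {\em Equivariant cohomology and rings of functions}. arXiv:2407.14659.

\bibitem{Schlichting} M.~Schlichting, {\em Negative $K$-theory of derived categories}. Math. Z. {\bf 253} (2006).

\bibitem{book} G.~Tabuada, {\em Noncommutative motives}. University Lecture Series {\bf 63}, Amer. Math. Soc., 2015.

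\bibitem{TV} G.~Tabuada and M.~Van den Bergh, {\em Motivic concentration theorem}. arXiv:1806.06846.

\bibitem{Thomason87} R.~W.~Thomason, {\em Algebraic $K$-theory of group scheme actions}. Ann. of Math. Stud. {\bf 113}, Princeton University Press, 1987.

\bibitem{Thomason92} R.~W.~Thomason, {\em Une formule de Lefschetz en $K$-th\'eorie \'equivariante alg\'ebrique}. Duke Math. J. {\bf 68} (1992).

\bibitem{Treumann} D.~Treumann, {\em Smith theory and geometric Hecke algebras}. arXiv:1107.3798.

\end{thebibliography}

\end{document}
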